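\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Int}{\operatorname{int}}

\title[Strong quasipositivity and $\tau$ without contact geometry]
{Fibered knots, strong quasipositivity and $\tau$ without contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden proved that a fibered knot $K\subset S^3$ is strongly quasipositive exactly when $\tau(K)=g(K)$. We give a short proof that uses no contact geometry. In place of the Giroux correspondence, Eliashberg's classification theorems and the contact invariant, it uses the Reidemeister--Singer theorem, two elementary arguments on a Heegaard diagram, and a cabling inequality for $\tau$ that holds for all knots.
\end{abstract}

\maketitle

\section{Introduction and Background}

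Strong quasipositivity asks that a knot bound a surface of a very particular shape. A product of $m$ of the $n$-strand braids
$$\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}$$
determines a Seifert surface for its closure, made of $n$ stacked disks and $m$ positively half-twisted bands. Surfaces isotopic to these are called \emph{quasipositive}, and their boundaries \emph{strongly quasipositive}.

For fibered knots, this property is detected by the concordance invariant $\tau$ of Ozsv\'ath--Szab\'o \cite{FourBall} and Rasmussen \cite{Ras}. We need only four facts about $\tau$.
\begin{enumerate}
\item[(T1)] If $K_0$ and $K_1$ are joined by a smooth connected oriented cobordism of genus $k$ in $S^3\times[0,1]$, then $|\tau(K_0)-\tau(K_1)|\le k$.
\item[(T2)] Taking the mirror image changes the sign of $\tau$.
\item[(T3)] $\tau(T_{p,q})=(p-1)(q-1)/2$ for torus knots with $p,q\geq 1$.
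\item[(T4)] The $(2,3)$-cable of any knot $K$ satisfies $\tau(K_{2,3})\ge 2\tau(K)+1$.
\end{enumerate}
The first three are from \cite{FourBall}. They give $\tau\le g_4\le g$, where $g_4$ is the smooth slice genus and $g$ the Seifert genus. The fourth is the case $p=2$, $n=1$ of \cite[Theorem 1.2]{CableII}, or (T3) if $K$ is trivial; see also \cite{Hom}. It comes from comparing Heegaard diagrams of a knot and its cables, and does not involve fibrations, quasipositivity or contact structures.

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Hedden \cite{Hedden}]\label{thm:main}
A fibered knot $K\subset S^3$ is strongly quasipositive if and only if $\tau(K)=g_4(K)=g(K)$.
\end{theorem}

The ``only if'' half is due to Livingston \cite{Livingston}. For the other half, Hedden shows that $\tau(K)=g(K)$ forces the contact invariant \cite{Contact} of the open book of $K$ to be nonzero. The supported contact structure is then tight, hence standard by Eliashberg's uniqueness theorem \cite{Eliashberg}. Giroux's theorem \cite{Giroux} relates the fiber to a disk by positive Hopf plumbings, and a theorem of Rudolph \cite{Plumbing} finishes the argument. Baader and Ishikawa \cite{BI} replaced the last two steps by realizing the fiber as a Legendrian ribbon. Their route still needs the contact invariant, its vanishing for overtwisted structures, and Eliashberg's theorem. Contact invariants and Eliashberg's theorem also underlie the recent proof by Iida and Suzuki \cite{IS} that Bennequin-sharp links are strongly quasipositive.

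Here we find the plumbings directly. Surfaces in $S^3$ with boundary will be compact, connected and oriented, and considered up to isotopy. The \emph{framing} of a simple closed curve on a surface is its linking number with a push-off. A \emph{positive Hopf band} is an annulus whose core is unknotted with framing $-1$. Given a proper arc $a$ in a surface $R$, push it off either side of $R$ to sweep out a rectangle. Attach a band to $R$ following the three free sides of the rectangle, twisted so that it forms a positive Hopf band with a neighborhood of $a$. We call this \emph{plumbing along $a$}. A \emph{stabilization} of $R$ is the result of finitely many such plumbings, possibly none.

Call a simple closed curve in $R$ \emph{bad} if it is unknotted, has framing $0$ or $+1$, and is crossed exactly once by some proper arc of $R$.

\begin{theorem}\label{thm:top}
Let $F$ be the fiber surface of a fibered link in $S^3$. If no stabilization of $F$ contains a bad curve, then $F$ and the disk have a common stabilization.
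\end{theorem}

The proof of Theorem \ref{thm:top} is classical three-dimensional topology. The role of $\tau$ is then just to exclude bad curves, and so we also obtain:

\begin{cor}\label{cor:axioms}
Theorem \ref{thm:main} holds with $\tau$ replaced by any real-valued knot invariant satisfying \textup{(T1)--(T4)}.
\end{cor}

\noindent{\bf Remarks:} Although the argument uses no contact geometry, it borrows ideas from that subject. Bad curves of framing $0$ are close relatives of the twisting loops by which Yamamoto \cite{Yamamoto} characterized overtwisted open books. In view of his work and of \cite{Eliashberg,Giroux}, what is new in Theorem \ref{thm:top} is its proof. Step 2 of that proof imitates Giroux's subdivision of contact $2$-cells \cite{Giroux} and, more closely, the refinement of Heegaard splittings of Licata and V\'ertesi \cite{LV}, who also start from the Reidemeister--Singer theorem. Where they use convex surfaces, we use one saddle of an open book foliation (compare \cite{IK}). Step 3 is modeled on the proof of Eliashberg's theorem by trivial bypasses on a sphere; see \cite{Scharitzer} for a recent account. The cobordism estimates for $\tau$ follow Rudolph \cite{Slice} and Livingston \cite{Livingston}. The behavior of the equality $\tau=g$ under general Murasugi sums is treated in \cite{CHS}; the little we need follows from (T4).

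\section{Proofs of the Theorems and Corollary}

Besides (T1)--(T4), we quote three results.
\begin{enumerate}
\item[(S)] (Stallings \cite{Stallings}) A stabilization of a fiber surface is a fiber surface.
\item[(R)] (Rudolph \cite{Plumbing}) A stabilization of a surface $R$ is quasipositive if and only if $R$ is.
\item[(RS)] (Reidemeister \cite{Reidemeister}, Singer \cite{Singer}) After enough trivial handles are added, any Heegaard splitting of $S^3$ becomes standard. It then has a diagram with $|\alpha_i\cap\beta_j|=\delta_{ij}$.
\end{enumerate}
We also use the usual description of plumbing as a Murasugi sum:
\begin{enumerate}
\item[$(*)$] Suppose that $R$ lies in a ball $X$ and meets $\partial X$ in a disk $P$. Let $h$ be a band attached along $\partial P\cap\partial R$ and otherwise outside $X$. If $P\cup h$ is a positive Hopf band, then $R\cup h$ is obtained from $R$ by one plumbing.
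\end{enumerate}
Indeed, the core of $h$ is an unknotted arc in the ball complementary to $X$, so it is parallel to an arc of $P$ joining its ends.

Since $\tau\le g_4\le g$, Theorem \ref{thm:main} is contained in the next statement.

\begin{prop}\label{prop:main}
For a fibered knot $K\subset S^3$ with fiber $F$, these conditions are equivalent:
\begin{enumerate}
\item $K$ is strongly quasipositive.
\item $\tau(K)=g(K)$.
\item No stabilization of $F$ contains a bad curve.
\item $F$ and the disk have a common stabilization.
\end{enumerate}
When they hold, $F$ is itself quasipositive.
\end{prop}

\begin{proof}
We go once around the cycle of implications.

\bigskip
\noindent$\mathbf{1\Rightarrow2.}$ Let $K$ be the closure of a product of $m$ braids $\sigma_{i,j}$ on $n$ strands, so that $g(K)\le(m-n+1)/2$. Written in the generators $\sigma_i$, this braid has exponent sum $m$. By inserting positive generators we can cancel all the negative letters, and then complete the word to $(\sigma_1\cdots\sigma_{n-1})^q$ for some $q\geq1$ prime to $n$. Comparing exponent sums shows that this takes $q(n-1)-m$ insertions. Each is an oriented band move on the closure. So (T1) and (T3) give
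$$\tau(K)\ \ge\ \frac{(n-1)(q-1)}2-\frac{q(n-1)-m}2\ =\ \frac{m-n+1}2\ \ge\ g(K).$$

\bigskip
\noindent$\mathbf{2\Rightarrow3.}$ Call a surface $S$ \emph{sharp} if $\partial S$ is a knot and $\tau(\partial S)=g(S)$. Call $R$ \emph{good} if it lies in the interior of a sharp surface $S$ with $H_1(R)\to H_1(S)$ injective. A fiber has minimal genus, so adding a collar shows that $F$ is good. It suffices to prove two claims.

\medskip
\emph{Plumbing along an arc $a$ of a good surface $R\subset S$ gives a good surface.}

First, $S\setminus\Int R$ is connected. Otherwise a component missing $\partial S$ would be bounded by some, but not all, of the circles of $\partial R$, and their sum would be a nonzero element of $H_1(R)$ that dies in $S$. We can therefore extend $a$, by two disjoint arcs outside $R$, to a proper arc $\hat a$ of $S$.

Take a parallel copy of $S$ on the side where the plumbing is to be done. Join it to $S$ along the boundary by three positively half-twisted bands, two of them at the ends of $\hat a$. The result $\hat S$ is the usual Seifert surface for the $(2,3)$-cable of $\partial S$. Its genus is $2g(S)+1$, so it is sharp by (T4).

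The arc $\hat a$, its parallel copy and the cores of those two bands form a closed curve. A thin neighborhood $H\subset\hat S$ of this curve is a positive Hopf band, since it consists of two parallel strips joined by two positive half-twists. Retracting $\hat a$ to $a$ shows that $R\cup H$ is the plumbing of $R$ along $a$. Now $H_1(R)$ injects into $H_1(S)$, which injects into $H_1(\hat S)$. The one further generator of $H_1(R\cup H)$ is the core of $H$. It crosses the cocore of one of the bands once, while $R$ misses that cocore. Thus $H_1(R\cup H)\to H_1(\hat S)$ is injective.

\medskip
\emph{A good surface contains no bad curve.}

Suppose $\gamma$ is one, and plumb along an arc crossing it once. By the first claim, the new surface lies in the interior of a sharp surface $S$. Let $G\subset S$ be a neighborhood of the union of $\gamma$ and the core of the new Hopf band. This once-punctured torus is an unknotted annulus of framing $0$ or $+1$, plumbed along a spanning arc. So $\partial G$ is the unknot or the figure-eight knot. Both are amphichiral, whence $\tau(\partial G)=0$ by (T2). Applying (T1) to the cobordism $S\setminus\Int G$ gives $\tau(\partial S)\le g(S)-1$, a contradiction.

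\bigskip
\noindent$\mathbf{3\Rightarrow4.}$ Let $R$ be any fiber surface, with $L=\partial R$ and $n=b_1(R)$. Two pages of its open book form a genus $n$ Heegaard surface $\Sigma\supset L$, bounding handlebodies $V$ and $W$. Each handlebody is a union of pages. It is a \emph{thickening} of a page, meaning a copy of $R\times[0,1]$ with $\partial R\times[0,1]$ collapsed onto $L$. In particular its pages are $\pi_1$-injective in it. All pages are isotopic, so we may take $R$ to be whichever one is convenient.

A \emph{triangular system} for $R$ consists of disjoint proper disks $A_1,\dots,A_n\subset V$ and disjoint proper disks $B_1,\dots,B_n\subset W$ whose boundaries $\alpha_i$, $\beta_i$ satisfy
$$|\alpha_i\cap\beta_i|=1,\qquad \alpha_i\cap\beta_j=\emptyset\quad\text{for } i>j.$$
We require these curves and $L$ to meet transversely, without triple points. Each of the $2n$ curves meets $L$ an even number of times, because $L$ divides $\Sigma$ into two pages. This number is not zero: a curve missing $L$ would bound a disk in a page, by $\pi_1$-injectivity, and so could not meet its partner once. Hence every term is nonnegative in the \emph{excess}
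$$\sum_i\bigl(|\alpha_i\cap L|-2\bigr)+\sum_i\bigl(|\beta_i\cap L|-2\bigr).$$
We will stabilize $F$ until it has a triangular system of excess zero, and then read off one Hopf band from each pair $(A_i,B_i)$.

\medskip
\noindent\emph{Step 1: Some stabilization of $F$ has a triangular system.}

We first describe plumbing in terms of the splitting. Take $R$ to be the middle page of $V$, and let $e$ be a proper arc in an interior page of $W$. Sweeping a strip around $e$ through the pages to $R$ traces out a ball. The initial and final strips form an annulus on the boundary of this ball, which therefore has framing $0$. So if $h$ is a band with core $e$ making $-1$ full twists relative to its page, then $R'=R\cup h$ is obtained from $R$ by one plumbing.

Let $U\subset W$ be a thin tube around $e$, meeting $h$ in a diameter of each cross-section. Then $V'=V\cup U$ is a thickening of $R'$, with $L'=\partial R'$ on its boundary. By (S), $R'$ is a fiber surface. Thickenings are unique up to isotopy, so $V'$ and $W'=\overline{W\setminus U}$ form the splitting associated with $R'$.

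Since $e$ is parallel into $\Sigma$, this adds a trivial handle to the splitting. Starting from $F$ and plumbing often enough, we obtain a triangular system by (RS).

\medskip
\noindent\emph{Step 2: If the excess is positive, one plumbing lowers it.}

Exchanging $V$ with $W$ and reversing the numbering preserves triangularity. So we may assume that some disk $B=B_j$ meets $L$ in $2k\ge4$ points. Let $t\colon W\setminus L\to[0,1]$ be the page parameter. After an isotopy preserving $V$, $W$ and $L$, and carrying all the disks along, we may assume that $B$ consists of meridional half-disks near $L$, and that $t|_B$ is a Morse function with distinct critical values in $(0,1)$.

A regular page meets $B$ in some circles and in $k$ arcs, which pair off the points of $B\cap L$. At $t=0$ and $t=1$ the pairings are given by the two alternating families of arcs of $\partial B$. They differ because $k\ge2$. So the pairing changes at some critical level. The component of that level containing the critical point must then reach more than two points of $L$. Thus the critical point is a saddle, and all four of its separatrices run to $L$. They form two proper arcs $e_1,e_2$, lying both in $B$ and in one page, and crossing at the saddle.

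Along $e_i$, the disk $B$ is perpendicular to the page at both ends. It is transverse to the page except at the saddle, where it turns through the tangent position. So $B$ makes $\pm\frac12$ of a full twist relative to the page along $e_i$, with the sign determined at the saddle. The two signs are opposite. Indeed, there are local coordinates in which the pages are horizontal and $B$ is the graph $z=xy$, and the reflection $x\leftrightarrow y$ preserves this picture while exchanging $e_1$ and $e_2$.

Let $e$ be the arc with twisting $-\frac12$, and plumb using $e$ as in Step 1. Relative to $B$, the band $h$ makes $-1+\frac12=-\frac12$ twists, and it is perpendicular to $B$ at both ends. We may therefore take $h$ tangent to $B$ at exactly one point of $e$.

Removing the tube $U$ cuts $B$ into two disks $B',B''\subset W'$, with boundaries $\beta',\beta''$. Each of these curves runs once along $U$, where it crosses an edge of $h$ exactly once. We have gained these two intersections with the link and lost the two at $\partial e$, so
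$$|\beta'\cap L'|+|\beta''\cap L'|=|\beta_j\cap L|.$$
For thin $U$ the other disks are unaffected. Let $A_*$ be a cross-section of $U$. Its boundary meets $L'$ twice, meets $\beta'$ and $\beta''$ once each, and misses the other curves. Choose the names so that $\alpha_j$ meets $\beta'$, and hence misses $\beta''$. In the list of pairs, replace
$$(A_j,B_j)\qquad\text{by}\qquad (A_*,B''),\ (A_j,B'),$$
in that order. This is a triangular system for $R'$, and its excess is smaller by $2$.

\medskip
\noindent\emph{Step 3: If $R$ has a triangular system of excess zero and contains no bad curve, then $R$ is a stabilization of the disk.}

Now take $R$ to be one of the two pages in $\Sigma$. Each $\alpha_i$ meets $R$ in a single proper arc $a_i$, and each $\beta_i$ in a single proper arc $b_i$. Regard thin neighborhoods of the $A_i$ in $V$ as $1$-handles, and those of the $B_i$ in $W$ as $2$-handles. Triangularity makes the $\alpha_i$ independent in $H_1(\Sigma)$, so removing the $1$-handles from $V$ leaves a ball $X_0$. Let $X_j$ be the union of $X_0$ with the first $j$ handles of each index. The $j$th $2$-handle misses all later $1$-handles and cancels the $j$th one. So every $X_j$ is a ball.

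The $j$th $1$-handle meets $R$ in a band $h_j$ with cocore $a_j$. Put
$$R_0=R\cap X_0,\qquad R_j=R_{j-1}\cup h_j\subset X_j,\qquad P_j=R_j\cap\partial X_j.$$
Thus $P_j$ is $R_j$ cut along $b_1,\dots,b_j$. We show by induction that $P_j$ is a disk and that $R_j$ is a stabilization of the disk. As $R_n=R$, this will complete the step.

Each component of $R_0$ is $\pi_1$-injective in $R$, hence in $V$. It also lies in the ball $X_0\subset V$, so it is a disk. Since $\chi(R_0)=\chi(R)+n=1$, the surface $R_0=P_0$ is a single disk.

Assume the claim for $j-1$. Adding the $j$th $1$-handle to $X_{j-1}$ gives a solid torus $Y$ with meridian $\alpha_j$. The curve $\beta_j$ meets $\alpha_j$ once and bounds a disk outside $Y$. So $Y$ is unknotted, and $\beta_j$ is its longitude of framing $0$. Consider the annulus
$$Q=P_{j-1}\cup h_j\subset R\cap\partial Y.$$
Its core $\gamma$ crosses $a_j$ once, so it is a longitude of $Y$. Hence $\gamma$ is unknotted, and up to sign its framing is the intersection number $\gamma\cdot\beta_j$. But $\beta_j$ meets the annulus $Q$ in the single proper arc $b_j$, so $|\gamma\cdot\beta_j|\le1$. Since $\gamma$ is not bad, its framing must be $-1$.

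It follows that $Q$ is a positive Hopf band and that $b_j$ is a spanning arc of $Q$. By the first fact and $(*)$, applied to the ball $X_{j-1}$, the surface $R_j$ is obtained from $R_{j-1}$ by one plumbing. By the second, $P_j$ is a disk. This finishes the induction.

\medskip
Steps 1 and 2 produce a stabilization of $F$ with a triangular system of excess zero. Under condition (3), Step 3 applies to it and gives (4).

\bigskip
\noindent$\mathbf{4\Rightarrow1.}$ The disk is quasipositive. By (R) so is the common stabilization, and by (R) again so is $F$. This also proves the last assertion of the proposition.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:top}:} The argument for $3\Rightarrow4$ never assumed that $\partial F$ is connected.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:axioms}:} The invariant $\tau$ entered only through (T1)--(T4).\qed

\medskip
Finally, the two contact-geometric conditions in \cite[Proposition 2.1]{Hedden} can be added to Proposition \ref{prop:main} after the fact. Positive Hopf plumbing does not change the supported contact structure, so (4) implies that $K$ supports the standard one. That structure has nonzero contact invariant \cite{Contact}. As Hedden observes, nonvanishing of the invariant gives (2) by comparing its definition with that of $\tau$.

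\end{document}
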